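\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,bbm}
\usepackage[margin=1in]{geometry}
\def\bbe{\mathbb E}
\def\bbp{\mathbb P}
\def\bbr{\mathbb R}
\def\bbone{{\mathbbm 1}}
\def\tnu{\tilde\nu}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cH{\mathcal H}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}
\title{On the Stein Equation for Arbitrary Self-Decomposable Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-local Stein equation is solved for every self-decomposable law on $\bbr^d$, with no assumption on its moments or on its L\'evy measure, and the smoothness which this requires of the test function is found exactly. Strong solutions exist for all such laws and all bounded test functions of class $\mathcal C^s$ if and only if $s\ge 4/3$. For $1\le s<4/3$, they exist for all laws whose small jumps have a finite moment of order $p$ if and only if $p<3s/2$. In particular, the critical index for test functions with one bounded derivative is $3/2$. The solutions are unique up to a constant and come with Stein factors. The positive results follow from total variation estimates valid for any L\'evy measure, and the negative ones from a lacunary construction.
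\end{abstract}

\section{Introduction}
Stein's method \cite{St} compares a probability measure with the law of a target $X$ through the solutions of an equation $\cA f=h-\bbe h(X)$, where $h$ runs over a class of test functions. In the approach of Barbour \cite{Ba}, $\cA$ generates a Markov process for which the target is invariant. Self-decomposable laws are natural targets, since they are exactly the limit laws of the Ornstein--Uhlenbeck processes driven by L\'evy noise \cite{SY,S}. The operator $\cA$ is then integro-differential. The first task of the method is to decide when this equation can be solved pointwise, and to bound the solution.

Arras and Houdr\'e carried this out under a first moment assumption in \cite{AH1,AH2}; see also \cite{A}. Their paper \cite{AH3}, which is our starting point, goes beyond the first moment. Its Theorem~4.1 gives a strong solution when $h$ is smooth and compactly supported and $X$ is non-degenerate and has no Gaussian part. It assumes that the $k$-function of $X$ is continuous and obeys three quantitative decay conditions, that $\bbe\|X\|^\varepsilon<+\infty$ for some $\varepsilon>0$, and that this moment stays bounded along the semigroup. Lipschitz test functions have been reached through estimates on transition densities. This was done for stable targets in \cite{X,CNXYZ,CNXY,A}, where rates in the stable limit theorem are also derived, and in \cite{AH2} under an integrability condition on the gradients of these densities. Likewise, the Schauder theory of L\'evy and L\'evy--Ornstein--Uhlenbeck operators (see, e.g., \cite{Kuhn,Ma}) starts from gradient estimates or from a non-degeneracy of stable type. None of this is available for a general self-decomposable law, whose transition probabilities may even have atoms.

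The statement one would like is that the equation has a strong solution for every self-decomposable law and every bounded $h$ with a bounded continuous gradient. We show that this is false, and we determine what is true. Let $\nu$ be the L\'evy measure of $X$.
\begin{itemize}
\item If $\nabla h$ is moreover H\"older of order $1/3$, there is a strong solution for \emph{every} self-decomposable law. All the assumptions on $X$ in \cite[Theorem 4.1]{AH3} are thus removed, and the class of test functions is enlarged. The order $1/3$ cannot be lowered.
\item If $1\le s<4/3$ and $h$ is of class $\mathcal C^s$, there is a strong solution as soon as $\int_{\|u\|\le1}\|u\|^p\nu(du)<+\infty$ for some $p<3s/2$. This fails for $p=3s/2$. For $p>3s/2$ and $d\ge2$, the non-local term can diverge almost everywhere, even as a principal value.
\item Under a mild radial condition, which holds whenever the $k$-function is convex, $s=1$ is enough whatever the index.
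\end{itemize}
These are Theorems \ref{thm:main} and \ref{thm:neg}. They classify the pairs $(s,p)$ completely (Corollary \ref{cor:class}). We do not give a necessary and sufficient condition for an individual law, and for stable targets the regularity estimates of \cite{CNXY,A} remain finer than our general ones.

The only regularization shared by all these laws comes from the drift: a jump $u$ which occurred a time $\lambda$ ago now has size $e^{-\lambda}u$, so moving the jump times moves the process. This mechanism goes back to Carlen and Pardoux \cite{CP}. It was used in \cite{NS,Kul,BK} to study densities, and \cite{BK} contains lacunary examples which it regularizes. We make it quantitative, uniformly in the L\'evy measure. The cost of a shift is a leverage score of the jumps, and the Mecke formula bounds the total leverage by the dimension. This exchangeability argument is borrowed from randomized linear algebra \cite{CLM}, as is the log-determinant potential \cite{CMP} used at the endpoint $s=4/3$.

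The paper is organized as follows. Section \ref{sec:not} fixes the notations and the notion of solution. Section \ref{sec:tv} proves the total variation estimates. The Stein equation is solved in Section \ref{sec:stein}, and Section \ref{sec:opt} shows that the exponents are optimal. Three technical lemmas are gathered in an appendix.

\section{Notations and Preliminaries}\label{sec:not}
We mostly keep the notations of \cite{AH3}. Thus $\|\cdot\|$ and $\langle\cdot;\cdot\rangle$ are the Euclidean norm and inner product, $M_1(h)=\sup_x\|\nabla h(x)\|$, and $T_\theta\Lambda$ is the image of a measure $\Lambda$ under $u\mapsto\theta u$. The class $\cH_r$ consists of the $\mathcal C^r$ functions whose derivatives of order $0,\dots,r$ are bounded by one. The total variation norm is normalized so that $\|\kappa-\kappa'\|_{TV}\le2$ for probability measures, and $\gamma_R$ is the law $\mathcal N(0,R^2I_d)$. A scalar added to a matrix stands for that multiple of $I_d$. Outside Section \ref{sec:opt} and Lemma \ref{lem:packet}, $C$ is an absolute constant and $C_d$ depends on $d$ only. We use the Mecke formula \cite[Theorem 4.1]{LP}: if $\Pi$ is a Poisson process with intensity $\Lambda$ and $F\ge0$, then
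\begin{align}\label{eq:mecke}
\bbe\sum_{z\in\Pi}F(z,\Pi)=\int\bbe F(z,\Pi+\delta_z)\,\Lambda(dz).
\end{align}

Let $X$ be a self-decomposable (SD) random vector in $\bbr^d$ with characteristic function $\varphi$, Gaussian covariance $\Sigma=\sum_{j=1}^d v_jv_j^t$ and L\'evy measure $\nu$. It may be degenerate. By \cite[Lemma 17.1 and Theorem 17.5]{S}, there is a L\'evy process $Z$, with triplet $(\tilde b,2\Sigma,\tnu)$ relative to the truncation $\bbone_{\|u\|\le1}$, such that
\begin{align}\label{eq:bdlp}
\int_{\|u\|>1}\log\|u\|\,\tnu(du)<+\infty,\qquad X=_d\int_0^{+\infty}e^{-\lambda}dZ_\lambda .
\end{align}
Conversely, every L\'evy process with this logarithmic moment defines an SD law. The vector $X_t=\int_0^te^{-\lambda}dZ_\lambda$ has an infinitely divisible law $\mu_t$, with characteristic function $\varphi_t(\xi)=\varphi(\xi)/\varphi(e^{-t}\xi)$, Gaussian covariance $(1-e^{-2t})\Sigma$ and L\'evy measure $\nu_t$, where
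\begin{align}\label{eq:nut}
\nu_t=\int_{e^{-t}}^1T_\theta\tnu\,\frac{d\theta}{\theta},\qquad \nu=\int_0^1T_\theta\tnu\,\frac{d\theta}{\theta}.
\end{align}
If $\nu(du)=k_x(r)r^{-1}dr\,\sigma(dx)$ in polar coordinates, then $\tnu(du)=(-dk_x(r))\sigma(dx)$, so $\tnu$ and $\tilde b$ are those of \cite{AH3}. Set
\begin{align*}
\bar k(r)=\tnu(\|u\|>r)=\int_{\mathbb S^{d-1}}k_x(r)\sigma(dx),\qquad m(\varepsilon)=\int_{\|u\|\le\varepsilon}\|u\|^2\tnu(du).
\end{align*}
By \eqref{eq:nut}, for all $p>0$,
\begin{align}\label{eq:pmom}
p\int_{\|u\|\le1}\|u\|^p\nu(du)=\int_{\bbr^d}(1\wedge\|u\|^p)\,\tnu(du).
\end{align}

Let $P_th(x)=\bbe h(e^{-t}x+X_t)$ and $D_uf(x)=f(x+u)-f(x)-\langle\nabla f(x);u\rangle\bbone_{\|u\|\le1}$. The Stein equation is
\begin{align}\label{eq:stein}
\cA f(x):=\langle\tilde b-x;\nabla f(x)\rangle+\sum_{j=1}^d\partial^2_{v_j}f(x)+\int_{\bbr^d}D_uf(x)\,\tnu(du)=h(x)-\bbe h(X).
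\end{align}
Let $\cD$ be the space of $\mathcal C^1$ functions $f$ with $M_1(f)<+\infty$ such that, at every $x$, the directional derivatives $\partial_{v_j}^2f(x)$ exist and $\int|D_uf(x)|\tnu(du)<+\infty$. A \emph{strong solution} is a function of $\cD$ which satisfies \eqref{eq:stein} at every point.

For a Lipschitz function $h$, let $\omega_h(r)=\sup_{\|x-y\|\le r}|h(x)-h(y)|$. For $s\in[1,2]$, let $\cG_s$ be the space of $\mathcal C^1$ functions $h$ such that $M_1(h)<+\infty$,
\begin{align*}
[h]_s:=\sup_{x\ne y}\frac{\|\nabla h(x)-\nabla h(y)\|}{\|x-y\|^{s-1}}<+\infty,\qquad\text{and}\qquad \int_{\|u\|>1}\omega_h(\|u\|)\nu(du)<+\infty .
\end{align*}
The last condition is automatic when $h$ is bounded, and also when $\bbe\|X\|<+\infty$. The spaces $\cG_s$ decrease with $s$, while $\cH_1\subset\cG_1$ and $\cH_2\subset\cG_2$. Let $h\in\cG_1$. The function $1+\omega_h(\|\cdot\|)$ is submultiplicative, so it is integrable for the laws of $X$ and of $X_t$ by \cite[Theorem 25.3]{S}. Since $X=_dX_t+e^{-t}X'$, with $X'$ a copy of $X$ independent of $X_t$,
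\begin{align}\label{eq:erg}
|P_th(x)-\bbe h(X)|\le\bbe\,\omega_h(e^{-t}\|x-X\|)\underset{t\to+\infty}{\longrightarrow}0 .
\end{align}

\section{Total Variation Estimates}\label{sec:tv}
For a probability measure $\kappa$ on $\bbr^d$, let
\begin{align*}
\tau_\kappa(u)=\sup_{|\theta|\le1}\|\kappa*\delta_{\theta u}-\kappa\|_{TV}.
\end{align*}
Clearly $\tau_\kappa\le2$, $\tau_{\kappa*\kappa'}\le\tau_\kappa$, and $\tau_\kappa(u)\le2\tau_\kappa(\theta u)$ for $\theta\ge1/2$. It is convenient to replace time by $w=1-e^{-t}\in(0,1)$. Let $\kappa_w$ be the infinitely divisible law with $\kappa_w*\kappa_w=\mu_t$, and let
\begin{align*}
\rho_w(\theta)=\frac2w\sin^2\Big(\frac{\pi(1-\theta)}{w}\Big)\bbone_{[1-w,1]}(\theta).
\end{align*}
This is a $\mathcal C^1$ probability density, with Fisher information $\int(\rho_w')^2/\rho_w=4\pi^2/w^2$. Since $\rho_w\le2/w$, \eqref{eq:nut} shows that the L\'evy measure of $\kappa_w$ satisfies
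\begin{align}\label{eq:dom}
\frac{\nu_t}{2}\ge\int\rho_w(\theta)\,T_\theta\Big(\frac w4\tnu\Big)d\theta .
\end{align}

\begin{lem}\label{lem:shift}
Let $w\in(0,1)$, $I=4\pi^2/w^2$, and let $\Lambda$ be a L\'evy measure. Let $\kappa$ be an infinitely divisible law whose L\'evy measure dominates $\int\rho_w(\theta)T_\theta\Lambda\,d\theta$.

(i) Let $\Lambda$ be finite, let $(U_i)$ be a Poisson process with intensity $\Lambda$ and let $V=\sum_iU_iU_i^t$. Then, for all $R>0$ and all $u\in\bbr^d$,
\begin{align*}
\tau_{\kappa*\gamma_R}(u)^2\le\bbe\big[4\wedge\langle u;(V/I+R^2)^{-1}u\rangle\big].
\end{align*}

(ii) In all cases, $\int\tau_\kappa^2\,d\Lambda\le2dI$.
\end{lem}

\begin{proof}
(i) Let the $\vartheta_i$ have density $\rho_w$ and let $N\sim\gamma_1$, all independent of each other and of $(U_i)$. The law of $\sum_i\vartheta_iU_i+RN$ is a convolution factor of $\kappa*\gamma_R$. Condition on $(U_i)$, and put $x=(V/I+R^2)^{-1}u$, $a_i=\langle U_i;x\rangle/I$ and $z=Rx$. Then
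\begin{align*}
\sum_ia_iU_i+Rz=u,\qquad I\sum_ia_i^2+\|z\|^2=\langle u;x\rangle .
\end{align*}
Thus translating $((\vartheta_i),N)$ by $\theta((a_i),z)$ translates $\sum_i\vartheta_iU_i+RN$ by $\theta u$. By the Cauchy--Schwarz inequality, the derivative of the density of $((\vartheta_i),N)$ in the direction $((a_i),z)$ has $L^1$-norm at most the $L^2$-norm of the corresponding score, which is $\langle u;x\rangle^{1/2}$. For $|\theta|\le1$, the conditional law therefore moves by at most $2\wedge\langle u;x\rangle^{1/2}$ in total variation. Averaging over $(U_i)$ and using Jensen's inequality gives (i).

(ii) By monotone convergence, we may assume that $\Lambda$ is finite. Let $y=\langle u;(V+IR^2)^{-1}u\rangle$. Since $I\ge4$, the Sherman--Morrison formula gives
\begin{align*}
4\wedge Iy\le\frac{2Iy}{1+y}=2I\langle u;(V+uu^t+IR^2)^{-1}u\rangle .
\end{align*}
Hence, by (i) and \eqref{eq:mecke},
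\begin{align*}
\int\tau_{\kappa*\gamma_R}^2d\Lambda\le2I\,\bbe\sum_i\langle U_i;(V+IR^2)^{-1}U_i\rangle=2I\,\bbe\operatorname{tr}\big(V(V+IR^2)^{-1}\big)\le2dI .
\end{align*}
The total variation norm is weakly lower semicontinuous, so Fatou's lemma allows us to let $R\to0$.
\end{proof}

\noindent
We say that $X$ satisfies the \emph{radial condition} with constant $K$ if
\begin{align}\label{eq:radial}
T_\theta(\bbone_{\|u\|\le1}\tnu)\le K\tnu,\qquad \theta\in[1/2,1].
\end{align}

\begin{prop}\label{prop:tv}
For every SD law and all $w\in(0,1)$,
\begin{align}\label{eq:tv}
\int_{\bbr^d}\tau_{\kappa_w}(u)^2\,\tnu(du)\le\frac{32\pi^2d}{w^3}.
\end{align}
Under \eqref{eq:radial}, one also has $\int_{\|u\|\le1}\tau_{\kappa_w}(u)^2\tnu(du)\le CKd/w$.
\end{prop}

\begin{proof}
The first bound is Lemma \ref{lem:shift} (ii) with $\Lambda=w\tnu/4$, in view of \eqref{eq:dom}. For the second one, let
\begin{align*}
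\Lambda=\frac1{2K}\int_{1-w/2}^1T_{\theta'}(\bbone_{\|u\|\le1}\tnu)\,d\theta'.
\end{align*}
Dilations commute, so \eqref{eq:radial} and \eqref{eq:nut} give $\int\rho_{1/2}(\theta)T_\theta\Lambda\,d\theta\le\nu_t/2$. Lemma \ref{lem:shift} (ii), applied with $\rho_{1/2}$, yields $\int\tau_{\kappa_w}^2d\Lambda\le32\pi^2d$. Since $\tau_{\kappa_w}(\theta'u)\ge\tau_{\kappa_w}(u)/2$, the left-hand side is at least $(w/16K)\int_{\|u\|\le1}\tau^2_{\kappa_w}d\tnu$.
\end{proof}

\noindent
At $s=4/3$, the bound \eqref{eq:tv} falls short by a logarithm. The remedy is a maximal inequality, in which each jump may choose its own time.

\begin{lem}\label{lem:max}
Let $\Lambda$ be a finite measure on $\bbr^d\setminus\{0\}$ with $m_\Lambda=\int\|u\|^2\Lambda(du)<+\infty$, and let $a>0$. Let $\Pi$ be a Poisson process on $(0,1]\times\bbr^d$ with intensity $d\lambda\otimes\Lambda$, and set
\begin{align*}
V_w=\sum_{(\lambda,v)\in\Pi,\ \lambda\le w}vv^t,\qquad y_w(u)=\langle u;(V_w/w+a)^{-1}u\rangle,\qquad Y_a(u)=\sup_{j\ge0}\bbe\big[w_j\wedge y_{w_j}(u)\big],
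\end{align*}
where $w_j=2^{-j}$. Then $\int Y_a\,d\Lambda\le8d\log(1+m_\Lambda/a)$.
\end{lem}

\begin{proof}
Let $F_j(u)=\bbe[w_j\wedge y_{w_j}(u)]$. By monotone convergence, it is enough to treat $\max_{j\le J}F_j$. Partition $\bbr^d\setminus\{0\}$ into Borel sets $A_0,\dots,A_J$ such that this maximum equals $F_j$ on $A_j$. Let $W_{J+1}=0$ and
\begin{align*}
W_j=W_{j+1}+\frac1{w_j}\sum_{(\lambda,v)\in\Pi,\ \lambda\le w_j,\ v\in A_j}vv^t,\qquad z_j(u)=\langle u;(W_j+a)^{-1}u\rangle .
\end{align*}
Fix $j$ and $u\ne0$. Let $\mathcal F$ be generated by the marks $v$ of the points of $\Pi$ with $\lambda\le w_j$. Given $\mathcal F$, the times of these points are uniform on $(0,w_j]$, so $\bbe[W_j\,|\,\mathcal F]\le V_{w_j}/w_j$ as quadratic forms. Put $x=(V_{w_j}/w_j+a)^{-1}u$ and $y=y_{w_j}(u)=\langle u;x\rangle$. Then $\bbe[\langle x;(W_j+a)x\rangle\,|\,\mathcal F]\le y$, while the Cauchy--Schwarz inequality gives $y^2\le z_j(u)\langle x;(W_j+a)x\rangle$. By Markov's inequality, $\bbp(z_j(u)\ge y/2\,|\,\mathcal F)\ge1/2$. Therefore,
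\begin{align*}
F_j(u)\le4\,\bbe[w_j\wedge z_j(u)]\le8\,\bbe\frac{z_j(u)}{1+z_j(u)/w_j}=8\,\bbe\langle u;(W_j+uu^t/w_j+a)^{-1}u\rangle .
\end{align*}
Adding to $\Pi$ a point $(\lambda,u)\in(0,w_j]\times A_j$ adds $uu^t/w_j$ to $W_j$. So \eqref{eq:mecke} and the concavity of $\log\det$ give
\begin{align*}
\int_{A_j}F_j\,d\Lambda\le8\,\bbe\operatorname{tr}\big((W_j-W_{j+1})(W_j+a)^{-1}\big)\le8\,\bbe\log\frac{\det(W_j+a)}{\det(W_{j+1}+a)} .
\end{align*}
The sum over $j$ telescopes to $8\,\bbe\log\det(1+W_0/a)$. Since $\bbe\operatorname{tr}W_0=m_\Lambda$, Jensen's inequality ends the proof.
\end{proof}

\begin{prop}\label{prop:end}
For every SD law and all $\varepsilon\in(0,1]$,
\begin{align*}
\int_{\|u\|\le\varepsilon}\|u\|\int_0^1\int_0^{+\infty}\tau_{\kappa_w*\gamma_R}(u)^2\,\frac{dR}{R^{2/3}}\,dw\,\tnu(du)\le C\sqrt d\;m(\varepsilon)^{2/3}.
\end{align*}
\end{prop}

\begin{proof}
It is enough to integrate over $\{\varepsilon'<\|u\|\le\varepsilon\}$, with a bound independent of $\varepsilon'>0$. Let $\Lambda$ be the restriction of $\tnu/4$ to this set, and use the notations of Lemma \ref{lem:max}. If $w_j\le w<2w_j$, then $y_w\le2y_{w_j}$, so that $\bbe[w\wedge y_w]\le2Y_a$. Change variables by $R^2=aw^3/(4\pi^2)$. By \eqref{eq:dom} and Lemma \ref{lem:shift} (i), applied to $w\Lambda$,
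\begin{align*}
\tau_{\kappa_w*\gamma_R}(u)^2\le\bbe\Big[4\wedge\frac{4\pi^2y_w(u)}{w^3}\Big]\le4\wedge\frac{4\pi^2\,\bbe[w\wedge y_w(u)]}{w^3}\le8\pi^2\Big(1\wedge\frac{Y_a(u)}{w^3}\Big).
\end{align*}
Moreover, $R^{-2/3}dR=Cw^{1/2}a^{-5/6}da$, and $\int_0^{+\infty}w^{1/2}(1\wedge Yw^{-3})dw=\frac43\sqrt Y$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:max}, the quantity to be bounded is at most
\begin{align*}
C\int_0^{+\infty}\int\|u\|\sqrt{Y_a(u)}\,\Lambda(du)\frac{da}{a^{5/6}}\le C\sqrt{d\,m(\varepsilon)}\int_0^{+\infty}\sqrt{\log\Big(1+\frac{m(\varepsilon)}a\Big)}\,\frac{da}{a^{5/6}}.
\end{align*}
The last integral converges and, by scaling, equals $Cm(\varepsilon)^{1/6}$.
\end{proof}

\section{Solving the Stein Equation}\label{sec:stein}
The candidate solution of \cite{AH3} is $-\int_0^{+\infty}(P_th-\bbe h(X))dt$. This integral need not converge absolutely (Proposition \ref{prop:log}), so we center differently. For $h\in\cG_1$, let
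\begin{align}\label{eq:fh}
f_h(x)=-\int_0^{+\infty}\big(P_th(x)-P_th(0)\big)dt .
\end{align}
The integrand is at most $M_1(h)e^{-t}\|x\|$ in absolute value. The Stein factor which controls the small jumps is
\begin{align*}
S_\varepsilon(h)=\sup_{x\in\bbr^d}\int_{\|u\|\le\varepsilon}\|u\|\sup_{0\le\theta\le1}\|\nabla f_h(x+\theta u)-\nabla f_h(x)\|\,\tnu(du),\qquad\varepsilon\in(0,1].
\end{align*}
It dominates $\int_{\|u\|\le\varepsilon}|D_uf_h(x)|\tnu(du)$ for all $x$.

\begin{thm}\label{thm:main}
Let $X$ be any SD random vector in $\bbr^d$, let $s\in[1,2]$ and let $h\in\cG_s$.

(i) The function $f_h$ is continuously differentiable, with $M_1(f_h)\le M_1(h)$, $[f_h]_s\le[h]_s/s$ and
\begin{align}\label{eq:big}
\sup_x\int_{\|u\|>1}|D_uf_h(x)|\,\tnu(du)\le\int_{\|u\|>1}\omega_h(\|u\|)\nu(du)+\bar k(1)M_1(h).
\end{align}
Any strong solution of \eqref{eq:stein} differs from $f_h$ by a constant.

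(ii) In each of the following cases, $f_h$ is a strong solution of \eqref{eq:stein}, and the stated bound holds for all $\varepsilon\in(0,1]$.
\begin{itemize}
\item[(a)] $s\ge4/3$, with no condition on $X$. Then
\begin{align*}
S_\varepsilon(h)\le C_d\big(m(\varepsilon)^{1/2}M_1(h)+m(\varepsilon)^{2/3}[h]_{4/3}\big).
\end{align*}
\item[(b)] $s<4/3$ and $\int_0^1r^{s-1}\bar k(r)^{2/3}dr<+\infty$. Then
\begin{align*}
S_\varepsilon(h)\le\frac{Cd^{1/3}}{4-3s}\,[h]_s\int_0^\varepsilon r^{s-1}\bar k(r)^{2/3}dr .
\end{align*}
\item[(c)] $X$ satisfies \eqref{eq:radial}. Then $S_\varepsilon(h)\le C\sqrt{Kd\,m(\varepsilon)}\,M_1(h)$.
\end{itemize}
\end{thm}

\begin{proof}
\textit{Step 1: the bounds in (i).} Let $G_w(y)=\bbe\nabla h(y+X_t)$, where $w=1-e^{-t}$. Differentiating \eqref{eq:fh} and using $dw=e^{-t}dt$,
\begin{align}\label{eq:grad}
\nabla f_h(x)=-\int_0^1G_w((1-w)x)\,dw .
\end{align}
The bounds on $M_1(f_h)$ and $[f_h]_s$ follow. For $\|u\|>1$, we have $|D_uP_th(x)|\le\omega_h(e^{-t}\|u\|)$. Splitting at $t=\log\|u\|$ and using \eqref{eq:nut},
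\begin{align}\label{eq:big2}
\int_{\|u\|>1}\int_0^{+\infty}\omega_h(e^{-t}\|u\|)\,dt\,\tnu(du)\le\int_{\|u\|>1}\omega_h(\|u\|)\nu(du)+\bar k(1)M_1(h),
\end{align}
which gives \eqref{eq:big}.

Next, the Gaussian part of $X_t$ can be written $\sqrt{1-e^{-2t}}\sum_jN_jv_j$, with independent standard normal $N_j$. Differentiating the density of $N_j$ gives
\begin{align*}
\partial_{v_j}^2P_th(x)=\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}\,\bbe\big[N_j\langle v_j;\nabla h(e^{-t}x+X_t)\rangle\big].
\end{align*}
The prefactor is integrable in $t$. Hence $\partial^2_{v_j}f_h$ exists and
\begin{align}\label{eq:gauss}
\partial_{v_j}^2f_h(x)=-\int_0^{+\infty}\frac{e^{-2t}}{\sqrt{1-e^{-2t}}}\,\bbe\big[N_j\langle v_j;\nabla h(e^{-t}x+X_t)\rangle\big]dt .
\end{align}

\textit{Step 2: the bounds on $S_\varepsilon$.} Let $\Omega_w(y,u)=\sup_{0\le\theta\le1}\|G_w(y+\theta u)-G_w(y)\|$. By \eqref{eq:grad},
\begin{align}\label{eq:SO}
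S_\varepsilon(h)\le\sup_x\int_0^1\int_{\|u\|\le\varepsilon}\|u\|\,\Omega_w((1-w)x,u)\,\tnu(du)\,dw .
\end{align}
In case (c), we use $\Omega_w\le M_1(h)\tau_{\kappa_w}(u)$. By the Cauchy--Schwarz inequality and Proposition \ref{prop:tv}, the inner integral is at most $CM_1(h)\sqrt{Kd\,m(\varepsilon)/w}$, which is integrable in $w$.

In case (b), Lemma \ref{lem:elem} (i) gives $\|u\|\Omega_w(y,u)\le2[h]_s\|u\|^s\tau_{\kappa_w}(u)^{2-s}$. Let $A$ be a set with $0<\tnu(A)<+\infty$, and let $w_A=(32\pi^2d/\tnu(A))^{1/3}$. By H\"older's inequality, \eqref{eq:tv} and $\tau_{\kappa_w}\le2$,
\begin{align*}
\int_0^1\int_A\tau_{\kappa_w}^{2-s}d\tnu\,dw\le2\tnu(A)\int_0^{+\infty}1\wedge\Big(\frac{w_A}{w}\Big)^{3-3s/2}dw\le\frac{Cd^{1/3}}{4-3s}\,\tnu(A)^{2/3}.
\end{align*}
Writing $\|u\|^s=\int_0^{\|u\|}sr^{s-1}dr$ and taking $A=\{r<\|u\|\le\varepsilon\}$ proves the bound in (b).

In case (a), apply Lemma \ref{lem:elem} (ii) to $\theta\mapsto G_w(y+\theta u)$, and average over $\theta'\in[1-w/2,1]$. This gives
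\begin{align}\label{eq:split}
\Omega_w(y,u)\le\frac4w\int_{1-w/2}^1\|G_w(y+\theta'u)-G_w(y)\|\,d\theta'+3\Omega^{(2)}_w(u),
\end{align}
where $\Omega_w^{(2)}(u)$ is the supremum of $\|G_w(z+2\theta u)-2G_w(z+\theta u)+G_w(z)\|$ over $z\in\bbr^d$ and $\theta\in[0,1]$. By \eqref{eq:nut} and Lemma \ref{lem:elem} (iii),
\begin{align*}
\int_{1-w/2}^1\int_{\bbr^d}\|G_w(y+\theta'u)-G_w(y)\|^2\,\tnu(du)\,d\theta'\le M_1(h)^2 .
\end{align*}
So, by the Cauchy--Schwarz inequality, the first term of \eqref{eq:split} contributes at most $CM_1(h)\sqrt{m(\varepsilon)/w}$ to the inner integral of \eqref{eq:SO}.

For the second term, let $g=\nabla h$ and $g_R=R\,\Delta(\gamma_{R/\sqrt2}*g)$, where $\Delta$ is the Laplacian. Since $\Delta\gamma_{R/\sqrt2}$ has integral zero, scaling gives $\sup\|g_R\|\le C_d[h]_{4/3}R^{-2/3}$. By the heat equation,
\begin{align*}
g=\gamma_L*g-\int_0^L\gamma_{R/2}*\gamma_{R/2}*g_R\,dR,\qquad L>0.
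\end{align*}
As $g$ is bounded, the increments of $\gamma_L*g$ with a fixed step tend to $0$ uniformly when $L\to+\infty$. Moreover $\mu_t*\gamma_{R/2}*\gamma_{R/2}$ is the convolution square of $\kappa_w*\gamma_{R/2}$. Placing one of the two differences on each factor, we obtain
\begin{align*}
\Omega_w^{(2)}(u)\le C_d[h]_{4/3}\int_0^{+\infty}\tau_{\kappa_w*\gamma_R}(u)^2\frac{dR}{R^{2/3}} .
\end{align*}
Proposition \ref{prop:end} now proves the bound in (a).

\textit{Step 3: smooth test functions.} Let $h\in\cG_2$ be of class $\mathcal C^2$. Then $|D_uP_th(x)|\le e^{-2t}[h]_2\|u\|^2/2$ for $\|u\|\le1$. With \eqref{eq:big2}, this shows that $D_uP_th(x)$ is integrable for $dt\otimes\tnu$. Apply It\^o's formula to $h(Y_t)$, where $Y_t=e^{-t}x+X_t$ satisfies $dY_t=e^{-t}(dZ_t-x\,dt)$. The Brownian part and the compensated small jumps give square integrable martingales, and the large jumps are integrable by \eqref{eq:big2}. Taking expectations,
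\begin{align*}
P_Th(x)-h(x)=\int_0^T\cA P_th(x)\,dt .
\end{align*}
Let $T\to+\infty$. By \eqref{eq:erg} and Fubini's theorem, $\bbe h(X)-h(x)=-\cA f_h(x)$. So $f_h$ is a strong solution, whatever the law of $X$.

\textit{Step 4: approximation.} For $h\in\cG_s$, let $h_n$ be the convolution of $h$ with a smooth probability density supported in the ball of radius $1/n$. Step 3 applies to $h_n$. Moreover, $|h_n-h|\le M_1(h)/n$, $\nabla h_n\to\nabla h$ pointwise, and mollification increases none of $\omega_h$, $M_1(h)$, $[h]_s$ and $[h]_{4/3}$. By \eqref{eq:grad} and \eqref{eq:gauss}, the functions $f_{h_n}$, $\nabla f_{h_n}$ and $\partial^2_{v_j}f_{h_n}$ converge pointwise to $f_h$, $\nabla f_h$ and $\partial_{v_j}^2f_h$. By dominated convergence, using \eqref{eq:big2}, for each $\varepsilon>0$,
\begin{align*}
\int_{\|u\|>\varepsilon}D_uf_{h_n}(x)\,\tnu(du)\longrightarrow\int_{\|u\|>\varepsilon}D_uf_h(x)\,\tnu(du).
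\end{align*}
In each of the cases (a), (b) and (c), Step 2 shows that $S_\varepsilon(h)+\sup_nS_\varepsilon(h_n)$ is finite and tends to $0$ with $\varepsilon$. Hence $f_h\in\cD$ and $\cA f_h=\lim\cA f_{h_n}=h-\bbe h(X)$. This proves (ii).

\textit{Step 5: uniqueness.} Let $h\in\cG_1$ and let $f$ be a strong solution. Then $f-f_{h_n}\in\cD$, and $\cA(f-f_{h_n})$ equals $h-h_n$ up to a constant. Lemma \ref{lem:comp} gives
\begin{align*}
|f(z)-f(0)-f_{h_n}(z)|\le2M_1(h)\int_0^{+\infty}\Big(\frac1n\wedge e^{-t}\|z\|\Big)dt\underset{n\to+\infty}{\longrightarrow}0 .
\end{align*}
Thus $f=f(0)+f_h$.
\end{proof}

\begin{rem}\label{rem:main}
(i) If $\int_{\|u\|\le1}\|u\|^p\nu(du)<+\infty$, then $\bar k(r)=O(r^{-p})$ as $r\to0$, by \eqref{eq:pmom}. So the condition in (b) holds when $p<3s/2$.

(ii) If $k_x$ is convex for all $x$, then $-k_x'$ is non-increasing and \eqref{eq:radial} holds with $K=2$. Thus (c) covers all of $\cG_1$ for the gamma laws, and for the stable and exponentially tempered stable laws with any index and any spherical part.

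(iii) Let $h$ be bounded, in one of the cases (a), (b) or (c). Each term of \eqref{eq:stein} is then a bounded function of $x$. For the drift term, this follows from the equation. Hence $\bbe h(Y)-\bbe h(X)=\bbe\cA f_h(Y)$ may be expanded term by term, for any random vector $Y$.

(iv) If $\bbe\|X\|<+\infty$ and $\Sigma=0$, the equation of \cite{AH2} has the non-local term $\int\langle\nabla f(x+u)-\nabla f(x);u\rangle\nu(du)$. By \eqref{eq:nut}, this equals $\int\int_0^1\langle\nabla f(x+\theta u)-\nabla f(x);u\rangle d\theta\,\tnu(du)$. It converges absolutely for $f=f_h$ when $S_1(h)<+\infty$, so the theorem solves that form of the equation as well.
\end{rem}

\noindent
We end this section with the exact range of validity of the usual formula for the solution.

\begin{prop}\label{prop:log}
The integral $\int_0^{+\infty}|P_th(x)-\bbe h(X)|dt$ is finite for all $h\in\cH_1$ and all $x\in\bbr^d$ if and only if $\bbe\log(1+\|X\|)<+\infty$.
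\end{prop}

\begin{proof}
For $h\in\cH_1$, $\omega_h(r)\le2\wedge r$, and $\int_0^{+\infty}(2\wedge e^{-t}r)dt\le2+2\log(1+r)$. So sufficiency follows from \eqref{eq:erg}. Conversely, let $\|\xi\|=1$, and take $x=0$ and the test functions $\cos\langle\xi;\cdot\rangle$ and $\sin\langle\xi;\cdot\rangle$. Then $\int_0^{+\infty}|\varphi_t(\xi)-\varphi(\xi)|dt<+\infty$. Since $|\varphi_t(\xi)-\varphi(\xi)|\ge|\varphi(\xi)|\,|1-\varphi(e^{-t}\xi)|$ and $\varphi(\xi)\ne0$,
\begin{align*}
\bbe\int_0^{|\langle\xi;X\rangle|}\frac{1-\cos r}{r}\,dr=\int_0^{+\infty}\big(1-\operatorname{Re}\varphi(e^{-t}\xi)\big)dt<+\infty .
\end{align*}
The inner integral on the left is asymptotic to the logarithm of its upper limit, which concludes the proof.
\end{proof}

\noindent
For instance, the SD law on $\bbr$ with $\nu(du)=\bbone_{u>0}\,du/(u\log^2(e+u))$ has no logarithmic moment. It is nevertheless covered by Theorem \ref{thm:main}.

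\section{Optimality of the Exponents}\label{sec:opt}
The laws built in this section are non-degenerate, have no Gaussian part and have a compactly supported L\'evy measure. In particular, all their moments are finite. Constants may now depend on the construction, but not on the indices $n$ and $k$.

\begin{thm}\label{thm:neg}
Let $s\in[1,4/3)$.

(i) For every $d\ge1$, there exist an SD law with $\int_{\|u\|\le1}\|u\|^{3s/2}\nu(du)<+\infty$ and a bounded $h\in\cG_s$ such that $\int|D_uf_h(0)|\tnu(du)=+\infty$. Consequently, \eqref{eq:stein} has no strong solution.

(ii) For every $d\ge2$ and $p\in(3s/2,2]$, there exist an SD law with $\int_{\|u\|\le1}\|u\|^p\nu(du)<+\infty$ and a bounded $h\in\cG_s$ such that, for Lebesgue almost every $x$,
\begin{align*}
\limsup_{\varepsilon\to0^+}\Big|\int_{\|u\|>\varepsilon}D_uf_h(x)\,\tnu(du)\Big|=+\infty .
\end{align*}
\end{thm}

\noindent
The idea is that jumps which are multiples of $r$ leave a wave of period $r$ unchanged. If they occur at rate $t^{-3}$, the drift needs a time of order $t$ to destroy this resonance.

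Fix $p\in(3s/2,2]$ and positive numbers $\beta_n$. Given $t_n>0$, set
\begin{align*}
r_n=(\beta_nt_n^2)^{1/s},\qquad \ell_n=r_n/t_n .
\end{align*}
For fixed $n$, the quantities $r_n$, $\ell_n$ and $t_n^{-3}r_n^p$ tend to $0$ with $t_n$. So we can choose $t_n\le8^{-n}$ inductively, in such a way that $\ell_1\le1$ and, for $n\ge2$,
\begin{align}\label{eq:lac}
r_n\le\frac{r_{n-1}}4,\qquad\ell_n\le\frac{\ell_{n-1}}4,\qquad t_n\sum_{j<n}t_j^{-3}\le\frac1n,\qquad t_n^{-3}r_n^p\le2^{-n}r_{n-1}^2 .
\end{align}
Let $Z^{(1)}$ be the real L\'evy process with triplet $(0,0,\tnu^{(1)})$, where
\begin{align*}
\tnu^{(1)}=\sum_{n\ge1}t_n^{-3}\big(2\delta_{r_n}+\delta_{-2r_n}\big),
\end{align*}
and let $P^{(1)}_t$ be the associated semigroup. This measure has a finite moment of order $p$. It has a finite moment of order $3s/2$ if $\sum\beta_n^{3/2}<+\infty$, since $t_n^{-3}r_n^{3s/2}=\beta_n^{3/2}$. If $d\ge2$, let the other coordinates of $Z$ form an independent compound Poisson process of rate one, with jumps uniform on $\{2e_2,\dots,2e_d\}$. Here $(e_j)$ is the canonical basis. Let $X$ be given by \eqref{eq:bdlp}. By \eqref{eq:pmom}, $\nu$ inherits the above moments near the origin.

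Let $\chi$ be a smooth odd function supported in $[-1,1]$, non-negative and not identically zero on $(0,1)$. The function $\Phi(z)=\int\chi(\eta)e^{i\eta z}d\eta$ is in the Schwartz class, and $\Phi(0)=0$. For $x\in\bbr$, set
\begin{align}\label{eq:Hn}
H_n(x)=e^{2\pi ix/r_n}\,\Phi(x/\ell_n),\qquad E_n(t,x)=D_{r_n}P^{(1)}_tH_n(x).
\end{align}
Lemma \ref{lem:packet} provides $c>0$ and $z_0\in(0,1]$ such that, for all large $n$,
\begin{align}\label{eq:packet}
\inf_{|x|\le z_0\ell_n}\Big|\int_0^{+\infty}E_n(t,x)\,dt\Big|\ge c\,t_n,\qquad\int_0^{+\infty}t\sup_x|E_n(t,x)|\,dt\le Ct_n^2 .
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
The contribution of the atom $r_ne_1$ to the non-local term is
\begin{align*}
L_nh(x)=2t_n^{-3}D_{r_ne_1}f_h(x)=-2t_n^{-3}\int_0^{+\infty}D_{r_ne_1}P_th(x)\,dt,
\end{align*}
which is linear in $h$. We shall use independent phases, uniform on the unit circle of $\mathbb C$. If $\zeta$ is such a phase, the arcsine law gives, for all $A\in\mathbb C\setminus\{0\}$, $B\in\bbr$ and $M>0$,
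\begin{align}\label{eq:anti}
\bbp\big(|\operatorname{Re}(\zeta A)+B|\le M\big)\le\sqrt{M/|A|}.
\end{align}

(i) Take $p=2$, $\beta_n=1/n$ and $a_n=1/\log(n+2)$, and let
\begin{align*}
h(x)=\sum_{n\ge1}a_nr_n^s\operatorname{Re}\big(\zeta_nH_n(x_1)\big).
\end{align*}
We first check that $h$ is bounded and belongs to $\cG_s$, for any choice of the phases. We have $|H_n^{(j)}|\le Cr_n^{-j}$ for $j\le2$. If $s>1$, this suffices, because $\sum_n(r_n^{s-1}\wedge yr_n^{s-2})\le Cy^{s-1}$ for $y>0$. If $s=1$, we use $\Phi(0)=0$ to write
\begin{align*}
r_n|H_n'(y)|\le C\min\Big(\frac{|y|}{\ell_n},\frac{\ell_n}{|y|}\Big)+Ct_n .
\end{align*}
By \eqref{eq:lac}, the sum of these bounds is bounded in $y$. Since $a_n\to0$, the differentiated series converges uniformly, and $h\in\cG_1$.

Now $L_nh(0)=\operatorname{Re}(\zeta_nA_n)+B_n$, where $B_n$ depends only on the other phases and $A_n=-2t_n^{-3}a_nr_n^s\int_0^{+\infty}E_n(t,0)dt$. By \eqref{eq:packet}, $|A_n|\ge2ca_n\beta_n$ for large $n$, so $\sum|A_n|=+\infty$. By \eqref{eq:anti}, $\bbp(|L_nh(0)|\ge|A_n|/4)\ge1/2$. Suppose that $\sum_n|L_nh(0)|$ is almost surely finite. It is then bounded by some $M$ on an event of probability at least $3/4$. Integrating over this event gives $M\ge\sum|A_n|/16$, a contradiction. Hence $\int|D_uf_h(0)|\tnu(du)=+\infty$ for some choice of the phases. By Theorem \ref{thm:main} (i), there is then no strong solution.

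(ii) Take $\beta_n=4^n$. Let $\Psi:\bbr\to[0,1]$ be smooth, equal to $0$ on $[-1/2,1/2]$ and to $1$ outside $(-1,1)$. For the integers $k$ such that $\alpha_{n,k}=kz_0\ell_n/n$ lies in $[-n,n]$, set
\begin{align*}
h_{n,k}(x)=\Psi(nx_2)H_n(x_1-\alpha_{n,k}x_2),\qquad g_n=r_n^s\sum_k\operatorname{Re}(\zeta_{n,k}h_{n,k}),\qquad h=\sum_{n\ge1}2^{-n}g_n .
\end{align*}
The derivatives of $h_{n,k}$ of order $j\le2$ vanish unless $|x_2|\ge1/(2n)$, and they are bounded by
\begin{align*}
Cn^2r_n^{-j}\big(1+|x_1-\alpha_{n,k}x_2|/\ell_n\big)^{-2}.
\end{align*}
For such $x_2$, the points $\alpha_{n,k}x_2/\ell_n$ are $z_0/(2n^2)$-separated. So the derivatives of $g_n$ of order $j\le2$ are bounded by $Cn^4r_n^{s-j}$. It follows that $\|g_n\|_\infty+M_1(g_n)+[g_n]_s\le Cn^4$, so that $h$ is bounded and belongs to $\cG_s$.

Fix $x$ with $x_2\ne0$. For all large $n$, there is a $k$ with $|x_1-\alpha_{n,k}x_2|\le z_0\ell_n$. Let $Y_t$ be the second coordinate of $e^{-t}x+X_t$. By independence,
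\begin{align*}
D_{r_ne_1}P_th_{n,k}(x)=\bbe\big[\Psi(nY_t)\,E_n(t,x_1-\alpha_{n,k}e^tY_t)\big].
\end{align*}
With probability at least $1-t$, one has $Y_t=e^{-t}x_2$. In that case $\Psi(nY_t)=1$, provided that $t\le1$ and $n|x_2|\ge e$. Hence, for all $t>0$,
\begin{align*}
\big|D_{r_ne_1}P_th_{n,k}(x)-E_n(t,x_1-\alpha_{n,k}x_2)\big|\le2t\sup_y|E_n(t,y)| .
\end{align*}
By \eqref{eq:packet}, for large $n$, $L_nh(x)=\operatorname{Re}(\zeta_{n,k}A)+B$, where $B$ is independent of $\zeta_{n,k}$ and $A$ is deterministic with
\begin{align*}
|A|\ge2^{1-n}t_n^{-3}r_n^s(ct_n-Ct_n^2)\ge c\,2^{-n}\beta_n=c\,2^n .
\end{align*}
By \eqref{eq:anti} and the Borel--Cantelli lemma, $|L_nh(x)|\to+\infty$ almost surely. By Fubini's theorem, the phases can be chosen so that this holds for almost every $x$. Finally, $L_nh(x)$ is the difference between the integrals of $D_uf_h(x)$ over $\{\|u\|>3r_n/4\}$ and over $\{\|u\|>3r_n/2\}$. These truncated integrals are therefore unbounded.
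\end{proof}

\begin{cor}\label{cor:class}
Let $d\ge1$, $s\in[1,2]$ and $p\in(0,2]$. The following are equivalent.
\begin{itemize}
\item[(i)] For every SD law on $\bbr^d$ with $\int_{\|u\|\le1}\|u\|^p\nu(du)<+\infty$ and every bounded $h\in\cG_s$, the Stein equation has a strong solution.
\item[(ii)] Either $s\ge4/3$ or $p<3s/2$.
\end{itemize}
In particular, it has a strong solution for every SD law and every bounded $h\in\cG_s$ if and only if $s\ge4/3$.
\end{cor}

\begin{proof}
Theorem \ref{thm:main} (ii) and Remark \ref{rem:main} (i) show that (ii) implies (i). If $s<4/3$ and $p\ge3s/2$, the law of Theorem \ref{thm:neg} (i) contradicts (i). The last assertion is the case $p=2$.
\end{proof}

\begin{rem}
What fails in Theorem \ref{thm:neg} is the pointwise meaning of the non-local term. For every SD law and every $h\in\cG_1$, the mollifications $h_n$ of Step 4 satisfy $f_{h_n}\to f_h$ pointwise and $\cA f_{h_n}\to h-\bbe h(X)$ uniformly. So $f_h$ is always a solution in this weaker sense.
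\end{rem}

\appendix
\section{Appendix}
In the first lemma, (ii) is the second order case of Whitney's inequality \cite{W}, and (iii) is the first chaos lower bound on the variance of a Poisson functional (see \cite{HPA,LP}). We include the short proofs.

\begin{lem}\label{lem:elem}
(i) Let $\beta\in[0,1)$, and let $g:\bbr^d\to\bbr^d$ be bounded and continuous, with $\|g(x)-g(y)\|\le M\|x-y\|^\beta$. Let $Y$ have law $\kappa$. Then, for all $v\in\bbr^d$,
\begin{align*}
\|\bbe g(Y+v)-\bbe g(Y)\|\le2M\|v\|^\beta\,\|\kappa*\delta_v-\kappa\|_{TV}^{1-\beta}.
\end{align*}

(ii) Let $G:[0,1]\to\bbr^d$ be continuous, with $\|G(\theta+\eta)-2G(\theta)+G(\theta-\eta)\|\le\Omega$ whenever $\theta\pm\eta\in[0,1]$. Then, for all $\theta'\in[1/2,1]$,
\begin{align*}
\sup_{0\le\theta\le1}\|G(\theta)-G(0)\|\le2\|G(\theta')-G(0)\|+3\Omega .
\end{align*}

(iii) Let $Y$ be infinitely divisible with L\'evy measure $\Lambda$, and let $g:\bbr^d\to\bbr^d$ be bounded and measurable. Then
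\begin{align*}
\int\|\bbe g(Y+v)-\bbe g(Y)\|^2\Lambda(dv)\le\bbe\|g(Y)\|^2.
\end{align*}
\end{lem}

\begin{proof}
(i) Let $\tau=\|\kappa*\delta_v-\kappa\|_{TV}$, which we may assume positive. Let $L=1/\tau$ and $g_L(y)=L^{-1}\int_0^Lg(y+\theta v)d\theta$. Then $\|g-g_L\|\le M(L\|v\|)^\beta$, so $g-g_L$ contributes at most $M(L\|v\|)^\beta\tau$. Moreover,
\begin{align*}
\|g_L(y+v)-g_L(y)\|\le\frac1L\int_0^1\|g(y+(L+\theta)v)-g(y+\theta v)\|\,d\theta\le M(L\|v\|)^\beta\tau .
\end{align*}

(ii) Let $F(\theta)=G(\theta)-(1-\theta)G(0)-\theta G(1)$, and let $\|F\|$ be maximal at $\theta_0$. By symmetry, assume that $\theta_0\le1/2$. Then $2\|F(\theta_0)\|\le\|F(2\theta_0)\|+\Omega$, so $\|F\|\le\Omega$ on $[0,1]$. At $\theta'$, this gives $\|G(1)-G(0)\|\le2\|G(\theta')-G(0)\|+2\Omega$. The claim follows from $\|G(\theta)-G(0)\|\le\|G(1)-G(0)\|+\Omega$.

(iii) It is enough to treat one coordinate of $g$. Let $\Pi$ be the Poisson process of jumps in the L\'evy--It\^o representation of $Y$. Let $c(v)=(\bbe g(Y+v)-\bbe g(Y))\bbone_{\|v\|>\varepsilon}$ and $Q=\sum_{v\in\Pi}c(v)$. By \eqref{eq:mecke}, $\operatorname{Cov}(g(Y),Q)=\int c^2d\Lambda=\operatorname{Var}Q$. The Cauchy--Schwarz inequality gives $\int c^2d\Lambda\le\operatorname{Var}g(Y)$, and we let $\varepsilon\to0$.
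\end{proof}

\begin{lem}\label{lem:comp}
Let $f\in\cD$ be such that $g=\cA f$ is Lipschitz. Then, for all $z\in\bbr^d$,
\begin{align*}
|f(z)-f(0)|\le\int_0^{+\infty}\omega_g(e^{-t}\|z\|)\,dt .
\end{align*}
\end{lem}

\begin{proof}
Let $U(x)=\log(1+\|x\|^2)$. Its first and second derivatives are bounded, $\langle x;\nabla U(x)\rangle\ge0$, and $|U(x+u)-U(x)|\le\log2+U(u)$. By \eqref{eq:bdlp}, $U\in\cD$ and $\cA U\le M$ for some $M>0$. Let $v(t,x)=f(x+e^{-t}z)-f(x)$. Then $|v(t,x)|\le M_1(f)e^{-t}\|z\|$, and a direct computation gives
\begin{align*}
(\partial_t+\cA)v(t,x)=g(x+e^{-t}z)-g(x).
\end{align*}
Hence, for $\varepsilon>0$, the function
\begin{align*}
F(t,x)=v(t,x)+\int_0^t\omega_g(e^{-\lambda}\|z\|)\,d\lambda-\varepsilon U(x)+\varepsilon(M+1)t
\end{align*}
satisfies $(\partial_t+\cA)F\ge\varepsilon$. It attains its maximum on $[0,T]\times\bbr^d$. At a maximum point with $t<T$, we would have $\partial_tF\le0$, $\nabla F=0$, $\partial_{v_j}^2F\le0$ and $D_uF\le0$, which is impossible. So $F(0,0)\le\sup_xF(T,x)$. Let $\varepsilon\to0$ and then $T\to+\infty$. The same argument applies to $-f$.
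\end{proof}

\begin{lem}\label{lem:packet}
The functions $E_n$ defined in \eqref{eq:Hn} satisfy \eqref{eq:packet}.
\end{lem}

\begin{proof}
Here $\varphi_t$ refers to $Z^{(1)}$. Each block of $\tnu^{(1)}$ has mean zero, so
\begin{align*}
\log\varphi_t(\xi)=\int_0^t\sum_{j\ge1}t_j^{-3}q(e^{-\lambda}r_j\xi)\,d\lambda,\qquad q(\theta)=2e^{i\theta}+e^{-2i\theta}-3 .
\end{align*}
The function $q$ is $2\pi$-periodic, with $q(\theta)=-3\theta^2+O(\theta^3)$, $|q(\theta)|\le6\wedge3\theta^2$ and $\operatorname{Re}q(\theta)\le-2(1-\cos\theta)$. For $|\eta|\le1$, put $\xi=(2\pi+t_n\eta)/r_n$ and $\theta_t=e^{-t}(2\pi+t_n\eta)$. Then $H_n(x)=\int\chi(\eta)e^{i\xi x}d\eta$, and
\begin{align}\label{eq:En}
E_n(t,x)=\int_{-1}^1\chi(\eta)\,\varphi_t(\xi)\,e^{ie^{-t}\xi x}\big(e^{i\theta_t}-1-i\theta_t\big)\,d\eta .
\end{align}
For $t_n\le\lambda\le1/2$, we have $3\lambda\le2\pi-\theta_\lambda\le\pi$, and so $1-\cos\theta_\lambda\ge\lambda^2$. Keeping only the block $j=n$ in $|\varphi_t(\xi)|$, and using $|e^{i\theta}-1-i\theta|\le2|\theta|$, we get
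\begin{align}\label{eq:Enbound}
\sup_x|E_n(t,x)|\le C\exp\Big(-t-\frac{2(t\wedge\frac12)^3}{3t_n^3}\Big).
\end{align}
This gives the second bound in \eqref{eq:packet}.

Now let $t=t_nT$ and $x=\ell_nz$. The following estimates are uniform for $|\eta|\le1$, $|z|\le1$ and bounded $T$. First, $\theta_t=2\pi+t_n(\eta-2\pi T)+O(t_n^2)$. Therefore,
\begin{align*}
e^{i\theta_t}-1-i\theta_t\longrightarrow-2\pi i,\qquad e^{-t}\xi x-2\pi z/t_n\longrightarrow(\eta-2\pi T)z .
\end{align*}
Next, \eqref{eq:lac} gives $\sum_{j>n}t_j^{-3}r_j^2\le r_n^2$. So the blocks $j\ne n$ contribute at most
\begin{align*}
t_nT\Big(6\sum_{j<n}t_j^{-3}+3\xi^2r_n^2\Big)\longrightarrow0
\end{align*}
to $|\log\varphi_t(\xi)|$. The block $j=n$ contributes in the limit
\begin{align*}
-3\int_0^T(\eta-2\pi\lambda)^2d\lambda=-3\eta^2T+6\pi\eta T^2-4\pi^2T^3 .
\end{align*}
By \eqref{eq:En}, with \eqref{eq:Enbound} controlling the large values of $T$, we obtain, uniformly for $|z|\le1$,
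\begin{align*}
\frac{e^{-2\pi iz/t_n}}{t_n}\int_0^{+\infty}E_n(t,\ell_nz)\,dt\longrightarrow-2\pi iJ(z),
\end{align*}
where
\begin{align*}
J(z)=\int_{-1}^1\int_0^{+\infty}\chi(\eta)\,e^{i(\eta-2\pi T)z}\,e^{-3\eta^2T+6\pi\eta T^2-4\pi^2T^3}dT\,d\eta .
\end{align*}
The function $J$ is continuous and, since $\chi$ is odd,
\begin{align*}
J(0)=2\int_0^1\int_0^{+\infty}\chi(\eta)\,e^{-3\eta^2T-4\pi^2T^3}\sinh(6\pi\eta T^2)\,dT\,d\eta>0 .
\end{align*}
Thus $|J|$ is bounded below on some interval $[-z_0,z_0]$, which gives the first bound in \eqref{eq:packet}.
\end{proof}

\end{document}
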